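\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{defi}[prop]{Definition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theomain}{Theorem}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ent}{Ent}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Da}{\mathcal{D}}
\newcommand{\Ma}{\mathcal{M}}
\newcommand{\Na}{\mathcal{N}}
\newcommand{\Ra}{\mathcal{R}}
\newcommand{\Sa}{\mathcal{S}}
\newcommand{\Ta}{\mathcal{T}}
\newcommand{\Va}{\mathcal{V}}
\newcommand{\ab}[1]{\Vert #1\Vert_{\mathrm{abs}}}
\newcommand{\wM}{\widehat{M}}
\newcommand{\wX}{\widehat{X}}
\newcommand{\oX}{\overline{X}}
\newcommand{\oK}{\overline{K}}

\numberwithin{equation}{section}

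\begin{document}

\title{Geometry-free regularisation of Riccati semigroups\\ and ensemble Kalman filters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that an ensemble Kalman filter can be regularised without knowing, or assuming, any spatial structure. Consider a uniformly detectable linear-Gaussian model of dimension $d$, with nondegenerate noise, whose matrices have bounded absolute row and column sums. We construct a filter with $\mathrm{poly}(1/\epsilon)\log^2d$ particles whose mean-square distance to the Kalman filter is at most $\epsilon$ per coordinate, uniformly in time. The signal may be unstable, the interactions may be strong, unknown and time-varying, and the Kalman gain need not be localisable. The gain is computed by Lasso regression, and the associated regularised Riccati flow is globally stable, with dimension-free constants. Lower bounds show that $\epsilon^{-2}\log(\epsilon d)$ model runs per step are necessary, and that order $d$ runs are necessary if the matrices are only bounded in operator norm. Kalman-Bucy filters are also covered.
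\end{abstract}

\section{Introduction}

This article asks how many particles an ensemble Kalman filter ({\tt EnKF}) \cite{evensen} needs in high dimension when nobody tells it which correlations to keep.

An ensemble much smaller than the state dimension has to be regularised. The usual devices are inflation \cite{anderson} and localisation \cite{hm2001}. Bishop, Del Moral and Pathiraja \cite{bdp} study their large-ensemble limit, a regularised Riccati flow. They obtain time-uniform bias estimates in two cases: the regularisation is uniformly close to the identity in operator norm, or it is a projection onto a matrix ring that already contains the model. They also point out the main obstacle to using projections. The correlation structure of the Riccati solution has to be known beforehand, and it is hard to read off the model.

Later work treats finite ensembles. Time-uniform estimates without regularisation are given in \cite{dt,review,dnr}; those of \cite{dnr} allow unstable signals and require more particles than state coordinates. Smaller ensembles suffice when the effective dimension is low \cite{majda,csw}. For spatially extended models, Tong \cite{tong} obtains an ensemble size logarithmic in the dimension, provided the forecast covariances keep a localised structure. De Wiljes and Tong \cite{dewiljes} treat short-range models under complete observation. The closest result we know is that of Cheng, Sanz-Alonso and Waniorek \cite{csw}. They prove time-uniform accuracy of a localised square-root filter for noise-free dynamics made of weakly coupled blocks, with a logarithmic ensemble size and a bias of the order of the coupling. All these localised filters are given the geometry. Methods that learn the structure from the ensemble, by thresholding \cite{as,acsw} or by penalising the precision matrix \cite{hou}, come with guarantees for one analysis step, assuming that the covariance or its inverse is approximately sparse.

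We prove that no geometry is needed. For every uniformly detectable model with nondegenerate noise and bounded absolute row and column sums, a polylogarithmic ensemble approximates the Kalman filter to any prescribed accuracy per coordinate, for all time. The hypotheses bear on the model alone, and none of them is a smallness condition.

The price is a modified algorithm. The gain comes from a sparse regression, each particle enters at most one regression, and the ensemble is renewed periodically. We do not prove the same statement for the textbook {\tt EnKF}, and we do not treat nonlinear models. The article is arranged as follows.

{\small
\setcounter{tocdepth}{2}
\tableofcontents
}

\subsection{The filtering model}

Let $(X_t,Y_t)\in\RR^r\times\RR^{r'}$ and $d:=r+r'$. We consider the time-varying model
\begin{equation}\label{model}
\begin{pmatrix}X_{t+1}\\ Y_{t+1}\end{pmatrix}=B_tX_t+U_t,\qquad B_t=\begin{pmatrix}A_t\\ C_t\end{pmatrix},\qquad t=0,1,\ldots
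\end{equation}
where $X_0\sim\Na(\wX_0,P_0)$ and the $U_t\sim\Na(0,\Xi_t)$ are independent. The usual model $X_{t+1}=AX_t+W_t$, $Y_{t+1}=CX_{t+1}+V_t$ has this form, with $C_t=CA$ and $U_t=(W_t,CW_t+V_t)$. Continuous time is treated in Section~\ref{sec-kb}.

Write $M_{xx},M_{xy},M_{yx},M_{yy}$ for the blocks of a $(d\times d)$ covariance matrix $M$. For an $(r\times r')$ gain $K$, set
$$
\Psi_K(M):=[I,-K]\,M\,[I,-K]'\qquad\mbox{and}\qquad \Ma_t(Q):=B_tQB_t'+\Xi_t .
$$
If an estimate of $X_t$ has error covariance $Q$, then one update with gain $K$ yields the error covariance $\Psi_K(\Ma_t(Q))$. For $M>0$ we have
\begin{equation}\label{square}
\Psi_K(M)=\Psi_\star(M)+(K-G)M_{yy}(K-G)',\qquad G=M_{xy}M_{yy}^{-1},
\end{equation}
with $\Psi_\star(M):=\Psi_G(M)$. Thus $\Psi_\star=\min_K\Psi_K$ in the Loewner order, and $\Psi_\star$ is monotone. The law of $X_t$ given $Y_1,\ldots,Y_t$ is $\eta_t=\Na(\wX_t,P_t)$, where
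$$
\wX_{t+1}=A_t\wX_t+G_t\,(Y_{t+1}-C_t\wX_t),\qquad P_{t+1}=\Psi_\star(\Ma_t(P_t)),
$$
and the Kalman gain $G_t$ is the matrix $G$ associated with $M=\Ma_t(P_t)$.

\subsection{Regularisation by sparse regression}

\subsubsection{The regularised Riccati flow}

Let $M\geq0$ be a $(d\times d)$ matrix with positive diagonal, and let $\sigma_k^2$ be the diagonal entries of $M_{yy}$. We set
$$
\beta_j(K):=\sum_{k\leq r'}\vert K_{jk}\vert\,\sigma_k,\qquad \Vert K\Vert_M^2:=\sum_{j\leq r}\beta_j(K)^2,
$$
and, for $\lambda>0$,
\begin{equation}\label{lasso}
\Va_\lambda(M):=\min_K\ \left\{\tr\Psi_K(M)+\lambda\,\Vert K\Vert_M^2\right\}.
\end{equation}
This convex problem splits into one Lasso regression \cite{tibshirani} per row, with a squared penalty. Let $K_\lambda(M)$ be the minimiser of least Frobenius norm.

\begin{defi}
Fix $\lambda_0\in\,]0,1]$ and an integer $J\geq1$, and set $\lambda_i=2^{-i}\lambda_0$. The regularised gain is $\pi(M):=K_{\lambda_i}(M)$, where $i\in\{0,\ldots,J-1\}$ is the first index that minimises $\lambda_i\Vert K_{\lambda_i}(M)\Vert_M^2$.
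\end{defi}

\begin{defi}\label{def-flow}
The regularised Riccati flow with sample size $N$, started from $Q_s$ at time $s$, is the Markov chain
\begin{equation}\label{flow}
Q_{t+1}=\Psi_{K_t}(\Ma_t(Q_t)),\qquad K_t=\pi(\wM_t).
\end{equation}
Given the past, $\wM_t$ is the average of $zz'$ over $N$ independent vectors $z\sim\Na(0,\Ma_t(Q_t))$. For $N=\infty$ we set $\wM_t=\Ma_t(Q_t)$.
\end{defi}

The case $N=\infty$ is the counterpart of the regularised Riccati equation of \cite{bdp}.

\subsubsection{The particle algorithm}\label{sec-algo}

Fix an integer $m\geq1$. A \emph{run} starts at a time $s$ from a centre $\chi_s\in\RR^r$ and a spread $Q_s$. It draws $2mN$ independent particles from $\Na(\chi_s,Q_s)$ and divides them into cohorts of size $N$, numbered $0,\ldots,2m-1$. For $t=s,\ldots,s+2m-2$ it performs three steps.
\begin{enumerate}
\item Every remaining particle $\xi_t$ simulates $(x,y)=B_t\xi_t+U$, with its own copy $U$ of $U_t$.
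\item Let $\wM_t$ be the average of $zz'$ over cohort number $t-s$, where $z=(x,y)-B_t\chi_t$. Set $K_t=\pi(\wM_t)$ and discard this cohort.
\item Update the other particles and the centre by
$$
\xi_{t+1}=x+K_t(Y_{t+1}-y),\qquad \chi_{t+1}=A_t\chi_t+K_t(Y_{t+1}-C_t\chi_t).
$$
\end{enumerate}

The filter starts a new run every $m$ steps. Run $0$ starts at time $0$ from $(\wX_0,P_0)$ and reports during $[0,2m[$. For $\ell\geq1$, run $\ell$ starts at time $\ell m$ from $(\oX_{\ell m},\mu I)$ and reports during $[(\ell+1)m,(\ell+2)m[$. Here $\mu>0$ is an inflation parameter, and the output $\oX_t$ is the centre of the run that reports at time $t$.

At most $4mN$ particles and two centres are present at any time. Apart from the initial law, the model is accessed only through forward simulation. We measure cost by the number of particles; the regressions take time polynomial in $d$.

\subsubsection{Discussion}

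The approach of \cite{bdp} is to show that a gain close to $G_t$ in operator norm gives a covariance close to $P_t$. That route is closed here, since a small ensemble cannot estimate $G_t$ in operator norm (Theorem~\ref{theo-lower}). We argue with a Lyapunov function $\tr(H_t(Q_t-P_t))$ instead. The difficulty is that the weight $H_t$ depends on the future of the model, whereas a regression only minimises the unweighted trace. The central observation (Proposition~\ref{prop-oracle}) is that $\pi$ is nearly optimal for \emph{all} weights with bounded absolute row and column sums at once. This comes from the rule that selects the penalty.

Several ingredients have precedents. Regularised regression for the ensemble gain appears in \cite{saetrom}, and a sparse version is suggested in \cite{roth}. Computing the gain from a separate ensemble goes back to \cite{hm1998}. Prediction bounds for the Lasso without design assumptions go back to \cite{greenshtein}. That residuals nearly orthogonal to a class of tests give near-optimality for many losses is the theme of omniprediction \cite{omni,lossoi}. The pigeonhole argument that selects the penalty is modelled on the energy increment proof of regularity lemmas \cite{tao}. The polynomial approximation of Section~\ref{sec-gain} follows \cite{demko,shin}.

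\subsection{Notation}

We write $\Vert\cdot\Vert$ for the Euclidean and operator norms, $\Vert\cdot\Vert_F$ for the Frobenius norm, and $M'$ for the transpose. The \emph{absolute norm} $\ab{M}$ is the operator norm of the matrix $\vert M\vert$ with entries $\vert M_{ij}\vert$. It is submultiplicative and does not increase when one passes to a submatrix. The absolute norm of a block matrix is at most the operator norm of the matrix of absolute norms of its blocks. By the Schur test,
$$
\Vert M\Vert\leq\ab{M}\leq\min\Big\{\Vert M\Vert_F\,,\ \big(\max_i\textstyle\sum_j\vert M_{ij}\vert\big)^{1/2}\big(\max_j\sum_i\vert M_{ij}\vert\big)^{1/2}\Big\}.
$$
For a sequence of square matrices we set $F_{s,t}=F_{t-1}\cdots F_s$ and $F_{s,s}=I$. The quadratic Wasserstein distance and the relative entropy are denoted by $\WW_2$ and $\Ent$. The letter $c$ denotes a positive constant that depends only on the parameter $a$ introduced below, and may change from line to line.

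\subsection{Statement of the main results}

We say that the model satisfies (H), with parameter $a\geq2$, if the following two conditions hold for all $0\leq s\leq t$.
\begin{itemize}
\item[(H)$_1$] The matrices $B_t$, $\Xi_t$ and $P_0$ have absolute norm at most $a$. Also $\Xi_t\geq I/a$ and $P_0\geq I/a$.
\item[(H)$_2$] There are gains with $\Vert\oK_t\Vert\leq a$ such that $\overline{F}_t:=A_t-\oK_tC_t$ satisfies $\Vert\overline{F}_{s,t}\Vert\leq a\,e^{-(t-s)/a}$.
\end{itemize}
Condition (H)$_2$ is uniform detectability. The gains $\oK_t$ need not be sparse or known. Condition (H)$_1$ allows bounded interactions along any graph of bounded degree, which may change at every step. It also allows summable long-range interactions, mean-field couplings, terms of bounded Frobenius norm, and sums of these.

Our first result is a global, dimension-free stability estimate for the regularised flow.

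\begin{theomain}\label{theo-flow}
There are constants $c>0$ and $\gamma\geq0$, depending only on $a$, with the following property. For each $\epsilon\in\,]0,1]$ one can choose $(\lambda_0,J)$, depending only on $(a,\epsilon)$, such that for every model satisfying {\rm(H)}, every
\begin{equation}\label{size}
c\,\epsilon^{-2-2\gamma}\log(d/\epsilon)\leq N\leq\infty,
\end{equation}
every $s\leq t$ and every deterministic $Q_s\geq P_s$, the flow \eqref{flow} satisfies $Q_t\geq P_t$ and
\begin{equation}\label{flow-bound}
\EE\tr(Q_t-P_t)\leq c\,e^{-(t-s)/c}\,\tr(Q_s-P_s)+\epsilon d/2 .
\end{equation}
For models with $\sup_t\ab{G_t}\leq a$ one can take $\gamma=0$.
\end{theomain}

The main result concerns the particle algorithm. Let $\eta^\pi_t$ be the conditional law at time $t$ of a particle in the last cohort of the reporting run, given the observations and the gains.

\begin{theomain}\label{theo-main}
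For each $\epsilon\in\,]0,1]$ one can choose $(\lambda_0,J,N,m,\mu)$, depending only on $(a,\epsilon,d)$, such that the filter of Section~\ref{sec-algo} uses at most
$$
c\,\epsilon^{-2-2\gamma}\,\log^2(d/\epsilon)
$$
particles and satisfies, for every model obeying {\rm(H)},
\begin{equation}\label{main-bound}
\sup_{t\geq0}\ \frac1d\,\EE\Vert\oX_t-\wX_t\Vert^2\leq\epsilon .
\end{equation}
Moreover, for every $t\geq0$,
\begin{equation}\label{law-bound}
\EE\,\WW_2(\eta^\pi_t,\eta_t)^2\leq2\epsilon d\qquad\mbox{and}\qquad\EE\Ent(\eta^\pi_t\,\vert\,\eta_t)\leq a\epsilon d .
\end{equation}
Suppose in addition that a crude filter $\check X_t$ is available, with $\EE(X_t-\check X_t)(X_t-\check X_t)'\leq aI$ for all $t$. If the runs $\ell\geq1$ start from $(\check X_{\ell m},aI)$, then the same estimates hold with at most $c\,\epsilon^{-2-2\gamma}\log(2/\epsilon)\log(d/\epsilon)$ particles.
\end{theomain}

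For a signal with bounded covariance, the prior mean serves as a crude filter. No such filter is needed in the first part of the theorem.

The last result limits every possible algorithm. A \emph{simulation-based filter with budget $N$} is any randomised procedure that computes $\widetilde X_t$ from $Y_1,\ldots,Y_t$ and the initial law, and from at most $N$ calls, for each $s$, to the maps $x\mapsto B_sx$ and $x\mapsto B_sx+U$. Here $U$ is a fresh copy of $U_s$, and the inputs may be chosen adaptively.

\begin{theomain}\label{theo-lower}
Let $r'=r$ and $t\geq1$, and let $\widetilde X$ be a simulation-based filter with budget $N$.
\begin{enumerate}
\item[(i)] Suppose that $r=nq$ for integers $n\geq1$ and $q\geq e^8$, and that $N\leq\frac12n^2\log q$. Then some model satisfying {\rm(H)} with $a=4$ has $\EE\Vert\widetilde X_t-\wX_t\Vert^2\geq d/(4n)$. In this model $\ab{G_s}\leq1$ and $\EE X_sX_s'\leq2I$ for all $s$.
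\item[(ii)] For some model satisfying {\rm(H)} with $a=4$, the first coordinate of $\widetilde X_t-\wX_t$ has mean square at least $1-N/r$.
\item[(iii)] If the absolute norm in {\rm(H)}$_1$ is replaced by the operator norm, then some model with $a=4$ has $\EE\Vert\widetilde X_t-\wX_t\Vert^2\geq r-N$.
\end{enumerate}
\end{theomain}

By (i), accuracy $\epsilon$ requires order $\epsilon^{-2}\log(\epsilon d)$ model runs per step. For signals with bounded covariance and gains of bounded absolute norm, this matches Theorem~\ref{theo-main} up to a factor $\log(2/\epsilon)$ when $\epsilon\geq d^{-1/2}$. By (ii), the average over coordinates in \eqref{main-bound} cannot be replaced by a maximum. By (iii), bounded operator norms do not suffice. We do not know whether the second factor $\log d$, or a positive exponent $\gamma$, is necessary in general.

\subsection{Some background results}

We recall the classical bounds on the Kalman filter, with their short proof.

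\begin{lem}\label{lem-kalman}
Assume {\rm(H)} and set $F_t:=A_t-G_tC_t$. For all $s\leq t$,
$$
I/a\leq P_t\leq cI,\qquad\Vert G_t\Vert\leq c,\qquad\Vert F_{s,t}\Vert\leq c\,e^{-(t-s)/c}.
$$
\end{lem}

\begin{proof}
The matrix $P_t$ is at most the error covariance of the filter with gains $\oK_t$, which is at most $cI$ by (H). Next,
$$
P_{t+1}=F_tP_tF_t'+\Psi_{G_t}(\Xi_t)\geq F_tP_tF_t'+a^{-1}(I+G_tG_t').
$$
This bounds $P_{t+1}$ from below and $G_t$ from above. It also gives $F_tP_tF_t'\leq(1-1/c)P_{t+1}$, and iteration yields the last estimate.
\end{proof}

\section{Riccati semigroups}

\subsection{An oracle inequality for all weights}

This section uses no assumption on the model. The constant $c_\star$ is universal.

\begin{prop}\label{prop-oracle}
Let $M>0$, and let $\wM$ be the average of $zz'$ over $N$ independent vectors $z\sim\Na(0,M)$, where
\begin{equation}\label{size-star}
c_\star\,\lambda_J^{-2}\log(d/\lambda_J)\leq N\leq\infty .
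\end{equation}
For every deterministic symmetric matrix $H\geq0$ and every deterministic gain $L$,
\begin{align*}
\EE\tr\big(H\,\Psi_{\pi(\wM)}(M)\big)\ \leq\ &\tr\big(H\,\Psi_L(M)\big)\\
&+\ab{H}\left[\frac8J\,\tr\big(\Psi_L(M)-\Psi_\star(M)\big)+9\lambda_0\,(1+\ab{L}^2)\,\tr M\right].
\end{align*}
\end{prop}

The gain $\pi(\wM)$ depends on neither $H$ nor $L$. The proof rests on three lemmas. In the first two, $M\geq0$ only needs a positive diagonal.

\begin{lem}\label{lem-kkt}
Let $K=K_\lambda(M)$. For every symmetric $H\geq0$ and every gain $L$,
$$
\tr(H\Psi_K(M))\leq\tr(H\Psi_L(M))+\lambda\,\ab{H}\left(3\Vert K\Vert_M^2+\Vert L\Vert_M^2\right).
$$
\end{lem}

\begin{proof}
Set $D=M_{xy}-KM_{yy}$. The derivative of $\tr\Psi_K(M)$ with respect to $K_{jk}$ is $-2D_{jk}$. When $K_{jk}$ moves in either direction, the one-sided derivative of $\Vert K\Vert_M^2$ is at most $2\beta_j(K)\sigma_k$. Minimality therefore gives $\vert D_{jk}\vert\leq\lambda\beta_j(K)\sigma_k$, and so
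$$
\big\vert\big((K-L)D'\big)_{lj}\big\vert\leq\lambda\,\big(\beta_l(K)+\beta_l(L)\big)\,\beta_j(K).
$$
Expanding the quadratic form, we find
$$
\Psi_L(M)=\Psi_K(M)+(K-L)D'+D(K-L)'+(K-L)M_{yy}(K-L)'.
$$
The last term is positive semi-definite. Hence
\begin{align*}
\tr(H\Psi_K(M))-\tr(H\Psi_L(M))&\leq2\lambda\sum_{j,l}\vert H_{jl}\vert\,\beta_j(K)\big(\beta_l(K)+\beta_l(L)\big)\\
&\leq2\lambda\,\ab{H}\,\Vert K\Vert_M\big(\Vert K\Vert_M+\Vert L\Vert_M\big).
\end{align*}
We conclude with $2uv\leq u^2+v^2$.
\end{proof}

\begin{lem}\label{lem-select}
If $\lambda$ is the penalty selected by $\pi$, then
$$
\lambda\,\Vert\pi(M)\Vert_M^2\leq\frac2J\,\big(\Va_{\lambda_0}(M)-\Va_{\lambda_J}(M)\big).
$$
\end{lem}

\begin{proof}
Using $K_{\lambda_i}$ as a competitor at the penalty $\lambda_i/2$ gives $\Va_{\lambda_{i+1}}\leq\Va_{\lambda_i}-\frac12\lambda_i\Vert K_{\lambda_i}\Vert_M^2$. Sum over $0\leq i<J$. The smallest of the $J$ penalty terms is at most their average.
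\end{proof}

In the setting of Proposition~\ref{prop-oracle}, define
\begin{equation}\label{tau}
\tau:=\max_{u,v\leq d}\frac{\vert\wM_{uv}-M_{uv}\vert}{(\wM_{uu}\wM_{vv})^{1/2}},\qquad\vartheta:=2\tau+(2\tau/\lambda_J-1)_+ .
\end{equation}

\begin{lem}\label{lem-sample}
Under \eqref{size-star} we have $\EE(\vartheta\,\tr\wM)\leq\lambda_0\tr M$.
\end{lem}

This is a standard moment estimate, proved in the Appendix.

\begin{proof}[Proof of Proposition~\ref{prop-oracle}]
We first compare empirical and true risks. In this proof, $\beta_j$ and all penalties are computed from $\wM$. Let $K=K_\lambda(\wM)$ with $\lambda\geq\lambda_J$, and set $b_j=\wM_{jj}^{1/2}+\beta_j(K)$ for $j\leq r$. By \eqref{tau}, the $(j,l)$ entry of $\Psi_K(M)-\Psi_K(\wM)$ has modulus at most $\tau b_jb_l$. Thus
$$
\big\vert\tr\big(H(\Psi_K(M)-\Psi_K(\wM))\big)\big\vert\leq2\tau\,\ab{H}\,\big(\tr\wM+\Vert K\Vert_{\wM}^2\big).
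$$
Comparison with the zero gain in \eqref{lasso} shows that $\lambda\Vert K\Vert_{\wM}^2\leq\tr\wM$. Since $2\tau/\lambda\leq1+(2\tau/\lambda_J-1)_+$, we obtain
\begin{equation}\label{transfer}
\big\vert\tr\big(H(\Psi_K(M)-\Psi_K(\wM))\big)\big\vert\leq\ab{H}\,\big(\lambda\Vert K\Vert_{\wM}^2+\vartheta\tr\wM\big).
\end{equation}

Apply \eqref{transfer} with $H=I$ and $\lambda=\lambda_J$. Together with \eqref{square}, it gives
$$
\Va_{\lambda_J}(\wM)\geq\tr\Psi_\star(M)-\vartheta\tr\wM .
$$
On the other hand $\Vert L\Vert_{\wM}^2\leq\ab{L}^2\tr\wM$, so that
$$
\Va_{\lambda_0}(\wM)\leq\tr\Psi_L(\wM)+\lambda_0\ab{L}^2\tr\wM .
$$
Now let $K=\pi(\wM)$, let $\lambda$ be its penalty, and set $Z=(\lambda_0\ab{L}^2+\vartheta)\tr\wM$. Lemma~\ref{lem-select} gives
$$
\lambda\Vert K\Vert_{\wM}^2\leq\frac2J\,\big(\tr\Psi_L(\wM)-\tr\Psi_\star(M)+Z\big).
$$
Lemma~\ref{lem-kkt} applied to $\wM$, followed by \eqref{transfer}, gives
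$$
\tr(H\Psi_K(M))\leq\tr(H\Psi_L(\wM))+\ab{H}\,\big(4\lambda\Vert K\Vert_{\wM}^2+Z\big).
$$
Combine the last two displays and take expectations. We have $\EE\Psi_L(\wM)=\Psi_L(M)$ and $1+8/J\leq9$, and $\EE Z\leq\lambda_0(1+\ab{L}^2)\tr M$ by Lemma~\ref{lem-sample}.
\end{proof}

\subsection{Comparison gains and Lyapunov weights}\label{sec-gain}

We now construct the matrices $L$ and $H$ to be used in Proposition~\ref{prop-oracle}. They appear only in the analysis.

\begin{prop}\label{prop-gain}
Assume {\rm(H)}. There is $\theta\in[1/2,1[$, depending only on $a$, such that
\begin{equation}\label{series}
G_t=\sum_{k\geq0}G_{t,k}\qquad\mbox{with}\qquad\Vert G_{t,k}\Vert\leq\theta^k\quad\mbox{and}\quad\ab{G_{t,k}}\leq2^k .
\end{equation}
Consequently there is $\gamma\geq0$, depending only on $a$, such that for each $\delta\in\,]0,1]$ there are gains $G_t^\delta$ with
\begin{equation}\label{approx}
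\Vert G^\delta_t-G_t\Vert\leq\delta\qquad\mbox{and}\qquad\ab{G^\delta_t}\leq c\,\delta^{-\gamma}.
\end{equation}
\end{prop}

\begin{proof}
Fix $t$. For a path $x=(x_0,\ldots,x_{t+1})$ define
$$
\Da x:=\Big(x_0,\ \big(x_{s+1}-A_sx_s,\,-C_sx_s\big)_{0\leq s\leq t}\Big),\qquad\Omega:=\mathrm{diag}(P_0,\Xi_0,\ldots,\Xi_t).
$$
By (H)$_1$ we have $\ab{\Da}\leq1+a$, $\ab{\Omega}\leq a$ and $\Omega\geq I/a$. If $\Da x=(x_0,(f_s,g_s)_s)$, then
$$
x_{s+1}=\overline{F}_sx_s+f_s-\oK_sg_s .
$$
Condition (H)$_2$ and Young's convolution inequality give $\Vert x\Vert\leq c\Vert\Da x\Vert$, with $c$ independent of $t$. Hence $\Sa:=\Da'\Omega^{-1}\Da\geq I/c$.

Let $\zeta=(-\wX_0,(0,Y_{s+1})_{0\leq s\leq t})$. The conditional density of the signal path is proportional to
$$
\exp\big(-\tfrac12(\Da x+\zeta)'\Omega^{-1}(\Da x+\zeta)\big),
$$
so its mean is $-\Sa^{-1}\Da'\Omega^{-1}\zeta$. The last block of this mean is $\wX_{t+1}=F_t\wX_t+G_tY_{t+1}$. Reading off the coefficient of $Y_{t+1}$ shows that $-G_t$ is a submatrix of $\Sa^{-1}\Da'\Omega^{-1}$.

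Consider the symmetric matrix
$$
\Ta:=\begin{pmatrix}\Omega&\Da\\ \Da'&0\end{pmatrix},\qquad\ab{\Ta}\leq h:=1+2a .
$$
The system $\Ta(u,x)=(f,g)$ has the unique solution $x=\Sa^{-1}(\Da'\Omega^{-1}f-g)$, $u=\Omega^{-1}(f-\Da x)$. Therefore $\Vert\Ta^{-1}\Vert\leq c$, and $-G_t$ is a submatrix of $\Ta^{-1}$. It follows that $0\leq I-h^{-2}\Ta^2\leq\theta I$ for some $\theta\in[1/2,1[$ depending only on $a$, and that
\begin{equation}\label{neumann}
\Ta^{-1}=\sum_{k\geq0}h^{-2}\,\Ta\,(I-h^{-2}\Ta^2)^k .
\end{equation}
The $k$-th term has operator norm at most $\theta^k$ and absolute norm at most $2^k$. Passing to submatrices proves \eqref{series}.

For \eqref{approx}, keep the terms $k<n$, where $n$ is the least integer with $\theta^n/(1-\theta)\leq\delta$. Their sum has absolute norm at most $2^n\leq c\,\delta^{-\gamma}$, with $\gamma=\log2/\log(1/\theta)$.
\end{proof}

If $\sup_t\ab{G_t}\leq a$, then \eqref{approx} holds with $G^\delta_t=G_t$ and $\gamma=0$. In all cases we set $F^\delta_t:=A_t-G^\delta_tC_t$.

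\begin{lem}\label{lem-weights}
Assume {\rm(H)}. There are constants $\delta_0\in\,]0,1]$ and $w\geq1$, depending only on $a$, and symmetric matrices $H_t$ such that, for all $t\geq0$ and $0<\delta\leq\delta_0$,
$$
H_t\geq I,\qquad\ab{H_t}\leq w,\qquad(F^\delta_t)'H_{t+1}F^\delta_t\leq H_t-\tfrac12I .
$$
\end{lem}

\begin{proof}
By Lemma~\ref{lem-kalman}, there is an integer $n\geq1$, depending only on $a$, such that $\Vert F_{t,t+n}\Vert\leq1/4$ for all $t$. We have $\Vert F^\delta_t-F_t\Vert\leq a\delta$ and $\Vert F^\delta_t\Vert\leq c$. So $\Vert F^{\delta_0}_{t,t+n}\Vert\leq1/2$ when $\delta_0$ is small enough. Define
$$
H_t:=\sum_{0\leq i<n}(F^{\delta_0}_{t,t+i})'F^{\delta_0}_{t,t+i}.
$$
Then $H_t\geq I$, and
$$
(F^{\delta_0}_t)'H_{t+1}F^{\delta_0}_t=H_t-I+(F^{\delta_0}_{t,t+n})'F^{\delta_0}_{t,t+n}\leq H_t-\tfrac34I .
$$
The bound $\Vert H_t\Vert\leq c$ does not depend on $\delta_0$. Replacing $F^{\delta_0}_t$ by $F^\delta_t$ on the left, with $\delta\leq\delta_0$, therefore changes that side by at most $c\delta_0$ in norm. We fix $\delta_0$ so that this is at most $1/4$. Finally, \eqref{approx} and submultiplicativity bound $\ab{H_t}$ in terms of $(a,n,\delta_0)$.
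\end{proof}

Note that $w$ does not depend on $\delta$. This is why a bounded number $J$ of penalties will suffice.

\subsection{Global stability}

\begin{proof}[Proof of Theorem~\ref{theo-flow}]
Set $\Delta_t=Q_t-P_t$ and $M_t=\Ma_t(Q_t)$. If $\Delta_t\geq0$, then
\begin{equation}\label{dominate}
Q_{t+1}\geq\Psi_\star(M_t)\geq\Psi_\star(\Ma_t(P_t))=P_{t+1}.
\end{equation}
Hence $\Delta_t\geq0$ for all $t\geq s$.

Let $\delta\leq\delta_0$, to be chosen below. Let $b=c\,\delta^{-\gamma}$ be the bound in \eqref{approx}, and set $\lambda_0=\delta^2/(1+b^2)$. For $L=G^\delta_t$, formula \eqref{square} gives
$$
\Psi_L(M_t)=P_{t+1}+F^\delta_t\Delta_t(F^\delta_t)'+D_t\qquad\mbox{with}\quad0\leq D_t\leq c\,\delta^2I .
$$
By Lemma~\ref{lem-weights}, \eqref{dominate} and Lemma~\ref{lem-kalman}, we get
\begin{align*}
\tr\big(H_{t+1}(\Psi_L(M_t)-P_{t+1})\big)&\leq\tr(H_t\Delta_t)-\tfrac12\tr\Delta_t+c\,\delta^2d,\\
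\tr\big(\Psi_L(M_t)-\Psi_\star(M_t)\big)&\leq c\,(\tr\Delta_t+\delta^2d),\\
\tr M_t&\leq c\,(\tr\Delta_t+d).
\end{align*}
Assume \eqref{size-star}, and apply Proposition~\ref{prop-oracle} conditionally on $Q_t$, with $H=H_{t+1}$. We obtain
$$
\EE\big[\tr(H_{t+1}\Delta_{t+1})\,\big\vert\,Q_t\big]\leq\tr(H_t\Delta_t)-\Big(\frac12-\frac{c_1}{J}-c_1\delta^2\Big)\tr\Delta_t+c_1\delta^2d,
$$
where $c_1\geq1$ depends only on $a$. Choose
$$
J=\lceil8c_1\rceil\qquad\mbox{and}\qquad\delta^2=\epsilon\,\min\Big\{\delta_0^2,\ \frac1{8wc_1}\Big\}.
$$
Since $I\leq H_t\leq wI$, the numbers $u_t=\EE\tr(H_t\Delta_t)$ satisfy
$$
u_{t+1}\leq\Big(1-\frac1{4w}\Big)u_t+\frac{\epsilon d}{8w}.
$$
Iterating, and using $\EE\tr\Delta_t\leq u_t$ and $u_s\leq w\tr\Delta_s$, proves \eqref{flow-bound}. With these choices $\lambda_J\geq\epsilon^{1+\gamma}/c$, so \eqref{size} implies \eqref{size-star} once its constant is large enough.
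\end{proof}

\section{Ensemble stochastic flows}

\subsection{A single run}

Consider a run started at time $s$ with a deterministic spread $Q_s$. Its initial particles are $\chi_s+Q_s^{1/2}Z$, with standard Gaussian vectors $Z$. We call these vectors, together with the copies $U$ used in step 1, the \emph{internal variables} of the run. They are independent of the signal, of the observations and of the internal variables of other runs. The centre $\chi_s$ may be any function of $Y_1,\ldots,Y_s$ and of the internal variables of earlier runs.

\begin{lem}\label{lem-run}
The gains of the run depend only on its internal variables. The matrices defined by $Q_{t+1}=\Psi_{K_t}(\Ma_t(Q_t))$ form the Markov chain of Definition~\ref{def-flow}. Given the observations and the gains, each particle of the last cohort has law $\Na(\chi_t,Q_t)$ at time $t$. If, moreover,
\begin{equation}\label{start}
\EE(X_s-\chi_s)(X_s-\chi_s)'\leq Q_s,
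\end{equation}
then $Q_s\geq P_s$, and for $s\leq t<s+2m$ we have
\begin{equation}\label{run-bound}
\EE\Vert\chi_t-\wX_t\Vert^2\leq\EE\tr(Q_t-P_t).
\end{equation}
\end{lem}

\begin{proof}
The anomaly $\alpha_t=\xi_t-\chi_t$ of a particle satisfies
\begin{equation}\label{anomaly}
\alpha_s=Q_s^{1/2}Z,\qquad z=B_t\alpha_t+U,\qquad\alpha_{t+1}=[I,-K_t]\,z .
\end{equation}
Neither the observations nor the centre appear in this recursion. Let $\Aa_t$ be the $\sigma$-field generated by the internal variables of the cohorts $0,\ldots,t-s-1$. By induction, $K_s,\ldots,K_{t-1}$ are $\Aa_t$-measurable. The variables of the other cohorts are independent of $\Aa_t$. Given $\Aa_t$, their anomalies at time $t$ are therefore independent with law $\Na(0,Q_t)$, and their vectors $z$ are independent with law $\Na(0,\Ma_t(Q_t))$. The last cohort enters no gain. This proves the first three assertions.

The error $e_t=X_t-\chi_t$ obeys the same linear recursion as the anomalies:
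$$
e_{t+1}=[I,-K_t]\,(B_te_t+U_t).
$$
Let $\Gamma_t$ be the conditional expectation of $e_te_t'$ given all the internal variables of the run. These variables are independent of $(e_s,U_s,U_{s+1},\ldots)$. Hence $\Gamma_s=\EE e_se_s'$ and $\Gamma_{t+1}=\Psi_{K_t}(\Ma_t(\Gamma_t))$. By \eqref{start} and monotonicity, $\Gamma_t\leq Q_t$ for all $t$.

Finally, $\chi_t$ is a function of $Y_1,\ldots,Y_t$ and of variables independent of the model. It follows that
$$
\EE e_te_t'=P_t+\EE(\chi_t-\wX_t)(\chi_t-\wX_t)'.
$$
This gives both $Q_s\geq P_s$ and \eqref{run-bound}.
\end{proof}

\subsection{Time-uniform estimates}

\begin{proof}[Proof of Theorem~\ref{theo-main}]
Take $(\lambda_0,J)$ from Theorem~\ref{theo-flow}, and let $N$ be the least integer satisfying \eqref{size}. Let $c_2$ be the constant in \eqref{flow-bound}, and let $c_3$ be the bound on $\Vert P_t\Vert$ from Lemma~\ref{lem-kalman}. Set
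$$
\mu=(c_3+1)\,d\qquad\mbox{and}\qquad m=\max\big\{1,\lceil c_2\log(2c_2\mu/\epsilon)\rceil\big\}.
$$
The number $4mN$ of particles is then at most $c\,\epsilon^{-2-2\gamma}\log^2(d/\epsilon)$.

We show by induction on $\ell$ that run $\ell$ satisfies \eqref{start}, and that at each time $t$ when it reports,
\begin{equation}\label{induction}
\EE\Vert\oX_t-\wX_t\Vert^2\leq\EE\tr(Q_t-P_t)\leq\epsilon d .
\end{equation}
For $\ell=0$ we have $Q_0=P_0$, and the claim follows from Lemma~\ref{lem-run} and Theorem~\ref{theo-flow}.

Let $\ell\geq1$ and $s=\ell m$. Run $\ell-1$ reports at time $s$, so by the induction hypothesis
$$
\EE\Vert X_s-\oX_s\Vert^2\leq\tr P_s+\epsilon d\leq\mu .
$$
A positive semi-definite matrix is at most its trace times the identity. Hence run $\ell$ satisfies \eqref{start} with $Q_s=\mu I$. This run reports only when $t-s\geq m$, and then Theorem~\ref{theo-flow} gives
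$$
\EE\tr(Q_t-P_t)\leq c_2\,e^{-m/c_2}\mu d+\epsilon d/2\leq\epsilon d .
$$
With \eqref{run-bound}, this proves \eqref{induction} and hence \eqref{main-bound}.

By Lemma~\ref{lem-run}, $\eta^\pi_t=\Na(\oX_t,Q_t)$, where $Q_t\geq P_t$ belongs to the reporting run. Set
$$
T_t=\Vert\oX_t-\wX_t\Vert^2+\tr(Q_t-P_t),\qquad\mbox{so that}\quad\EE T_t\leq2\epsilon d .
$$
Adding an independent $\Na(\oX_t-\wX_t,Q_t-P_t)$ vector to a sample from $\eta_t$ yields a sample from $\eta^\pi_t$. Thus $\WW_2(\eta^\pi_t,\eta_t)^2\leq T_t$. Also
$$
2\Ent(\eta^\pi_t\,\vert\,\eta_t)=\Vert P_t^{-1/2}(\oX_t-\wX_t)\Vert^2+\tr\big(P_t^{-1}(Q_t-P_t)\big)-\log\det(P_t^{-1}Q_t)\leq aT_t,
$$
because $P_t\geq I/a$ and the determinant is at least $1$. This proves \eqref{law-bound}.

If a crude filter is available, \eqref{start} holds with $Q_s=aI$. The argument then applies with $\mu=a$, which gives $m\leq c\log(2/\epsilon)$.
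\end{proof}

The large initial spread is what controls unstable directions that are invisible in the entries of the covariance. It dominates the true error in every direction, and Theorem~\ref{theo-flow} removes it in $O(\log(d/\epsilon))$ steps.

\subsection{Lower bounds}

\begin{proof}[Proof of Theorem~\ref{theo-lower}]
Take $X_0\sim\Na(0,I)$, $B_s=0$ and
$$
X_{s+1}=\Theta_sY_{s+1}+Z_s,
$$
where $Y_{s+1}$ and $Z_s$ are independent $\Na(0,I)$ vectors and $\Vert\Theta_s\Vert\leq1$. Then
$$
\Xi_s=T_sT_s'\qquad\mbox{with}\qquad T_s=\begin{pmatrix}I&\Theta_s\\0&I\end{pmatrix},
$$
so $I/4\leq\Xi_s\leq4I$. If $\ab{\Theta_s}\leq1$, then $\ab{\Xi_s}\leq4$. Condition (H)$_2$ holds with $\oK_s=0$. We have $G_s=\Theta_s$, $\wX_{s+1}=\Theta_sY_{s+1}$ and $\EE X_sX_s'\leq2I$.

We draw the $\Theta_s$ independently from a prior and bound the average error from below; some realisation then has at least that error. The observations are independent of the $\Theta_s$. The only information on $\Theta:=\Theta_{t-1}$ is thus a sample $\Sa$ of at most $N$ independent pairs $(\Theta Y^i+Z^i,Y^i)$, and we may assume that there are exactly $N$. With $\overline\Theta=\EE(\Theta\,\vert\,\Sa)$, the best estimate of $\wX_t$ is $\overline\Theta Y_t$, and its error is
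$$
\Ra:=\EE\Vert\Theta-\overline\Theta\Vert_F^2 .
$$

(i) Let $n\Theta$ be an $(n\times n)$ array of independent uniform $(q\times q)$ permutation matrices. All row and column sums of $\Theta$ equal $1$, and $\Vert\Theta\Vert_F^2=r/n$. Comparing the law of the sample with its law for $\Theta=0$, we bound the mutual information by
$$
I(\Theta;\Sa)\leq\tfrac N2\,\EE\Vert\Theta\Vert_F^2=\frac{Nr}{2n}.
$$
The blocks have $nr$ rows in total. Let $p^j$ be the posterior law of the position of the unit entry in the $j$-th of these rows. Then $n^2\Ra=\sum_j\EE(1-\Vert p^j\Vert^2)$. The Shannon entropy of a probability vector $p$ on $q$ points is at most
$$
\log2+(1-\max_kp_k)\log q\leq1+(1-\Vert p\Vert^2)\log q .
$$
By subadditivity, the conditional entropy of $\Theta$ given $\Sa$ is at most $nr+n^2\Ra\log q$. Its prior entropy is $n^2\log q!\geq nr(\log q-1)$. Therefore
$$
\Ra\geq\frac rn\left(1-\frac{2+N/(2n^2)}{\log q}\right)\geq\frac r{2n}=\frac d{4n}.
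$$

(ii) and (iii). For (ii), take $\Theta=e_1v'$, with $e_1$ the first basis vector and $v$ uniform on the unit sphere. Then $\ab{\Theta}=1$, and $\Ra$ is the least possible error in the first coordinate. For (iii), take $\Theta$ Haar orthogonal. Let $\Pi$ be the orthogonal projection onto the orthogonal complement of $Y^1,\ldots,Y^N$. Given these vectors, the substitution $\Theta\mapsto\Theta(I-2\Pi)$ preserves the prior and leaves the sample unchanged. Hence $\overline\Theta\Pi=0$, and $\Ra\geq\EE\Vert\Theta\Pi\Vert_F^2$. This is at least $1-N/r$ in case (ii) and at least $r-N$ in case (iii).
\end{proof}

\section{Some applications}

\subsection{Lattice models with unknown geometry}

Suppose that the $d$ coordinates are the vertices of a graph, and that $B_t$, $\Xi_t$ and $P_0$ only couple equal or adjacent vertices. Suppose also that balls of radius $n$ have at most $v(n)$ vertices, with $\log v(n)=o(n)$. This covers finite-range models on a lattice of any fixed dimension, with the coordinates listed in an unknown order.

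\begin{cor}
For such models, under {\rm(H)}, Theorems~\ref{theo-flow} and~\ref{theo-main} hold with $\gamma=0$ and with constants depending only on $(a,v)$. The algorithm does not use the graph.
\end{cor}

\begin{proof}
The matrix $\Ta$ only couples equal or adjacent vertices. By \eqref{neumann}, the entries of $G_{t,k}$ vanish beyond distance $2k+1$, and they have modulus at most $\theta^k$. The Schur test gives $\ab{G_t}\leq\sum_kv(2k+1)\theta^k$, which is finite. It remains to enlarge $a$.
\end{proof}

On graphs of exponential growth, such as trees and expanders, this series may diverge. Theorem~\ref{theo-main} still applies, with the exponent $\gamma$ of Proposition~\ref{prop-gain}.

\subsection{Models whose gain cannot be localised}

Let $\mathbf 1\in\RR^r$ have unit entries, and take
$$
A_t=\tfrac2r\,\mathbf 1\mathbf 1',\qquad C_t=I,\qquad\Xi_t=I,\qquad P_0=I .
$$
Condition (H) holds with $a=3$ and $\oK_t=A_t$. By induction, $P_t$ is a linear combination of $I$ and $\mathbf 1\mathbf 1'$. So $G_t=A_tP_t(P_t+I)^{-1}=g_t\mathbf 1\mathbf 1'/r$ with $0\leq g_t\leq2$. All entries of the gain are equal and of order $1/r$.

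The Schur product of $G_t$ with any bounded mask having $o(r)$ nonzero entries per row and column has norm $o(1)$. The resulting closed loop is within $o(1)$ of $A_t$, which has the eigenvalue $2$. Thus masking the exact Kalman gain destroys stability. Theorem~\ref{theo-main} nevertheless covers this model. It also covers any uniformly detectable model that combines such global modes with local interactions.

\subsection{Kalman-Bucy filters}\label{sec-kb}

We return to the continuous-time model of \cite{bdp},
$$
dX_t=AX_t\,dt+R^{1/2}dW_t,\qquad dY_t=CX_t\,dt+\Sigma^{1/2}dV_t,
$$
with independent Brownian motions $W,V$ and an independent Gaussian initial state. In this section $(\wX_t,P_t)$ denotes the Kalman-Bucy filter.

\begin{cor}
Assume that $A,C,R,\Sigma,P_0$ have absolute norm at most $a$, and that $R,\Sigma,P_0\geq I/a$. Assume also that $\Vert e^{t(A-\oK C)}\Vert\leq ae^{-t/a}$ for all $t\geq0$ and some $\Vert\oK\Vert\leq a$. For each $\epsilon\in\,]0,1]$, the filter of Section~\ref{sec-algo}, applied to finely sampled observation increments with at most $c\,\epsilon^{-c}\log^2d$ particles, satisfies
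$$
\sup_{n=0,1,\ldots}\ \frac1d\,\EE\Vert\oX_n-\wX_n\Vert^2\leq\epsilon .
$$
\end{cor}

\begin{proof}
For an integer $k\geq1$, let $Y^k_{n+1}\in\RR^{kr'}$ stack the vectors $\sqrt k\,(Y_{n+i/k}-Y_{n+(i-1)/k})$, $1\leq i\leq k$. The sequence $(X_n,Y^k_n)$ has the form \eqref{model}. We check (H) with a parameter independent of $k$.

We have $A_n=e^A$, and $\ab{e^{uA}}\leq e^a$ for $u\in[0,1]$. Each of the $k$ blocks of $C_n$ has absolute norm at most $c/\sqrt k$. The noise is $U_n=(u,v^0+v^1)$, where $(u,v^1)$ is driven by $W$, and $v^0$ is driven by $V$ and has covariance $\mathrm{diag}(\Sigma,\ldots,\Sigma)$. In the covariance of $(u,v^1)$, the state block, the mixed blocks and the observation blocks have absolute norms at most $c$, $c/\sqrt k$ and $c/k$ respectively. Hence $\ab{B_n}\leq c$ and $\ab{\Xi_n}\leq c$. The covariance of $u$ is at least $I/c$. For all vectors $p,q$, the variance of $p'u+q'(v^0+v^1)$ is therefore at least
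$$
a^{-1}\Vert q\Vert^2+\big(c^{-1}\Vert p\Vert-c\Vert q\Vert\big)_+^2 .
$$
This gives $\Xi_n\geq I/c$ and proves (H)$_1$.

Next, given a bounded matrix kernel $g$ on $[0,1]$, consider the update
$$
x\longmapsto e^Ax+\int_0^1g(u)\,\big(dY_{n+u}-Ce^{uA}x\,du\big).
$$
It multiplies the error by $F[g]=e^A-\int_0^1g(u)Ce^{uA}du$ and adds the independent noise
$$
\int_0^1\Big(e^{(1-v)A}-\int_v^1g(u)Ce^{(u-v)A}du\Big)R^{1/2}dW_{n+v}-\int_0^1g(u)\Sigma^{1/2}dV_{n+u}.
$$
Let $\Ra[g]$ be the covariance of this noise. On the set $\sup_u\Vert g(u)\Vert\leq c$, the maps $F$ and $\Ra$ are Lipschitz for the uniform norm. On this set we also have $\Ra[g]\geq I/c$, because the first bracket is within $1/2$ of $I$ for $v\geq1-1/c$.

Comparison with the observer of gain $\oK$ gives $P_t\leq cI$. Let $E_{s,t}$ be the transition matrix of $A-P_tC'\Sigma^{-1}C$. The Kalman-Bucy filter is the above update with
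$$
g_n(u)=E_{n+u,n+1}P_{n+u}C'\Sigma^{-1}.
$$
This kernel is bounded and Lipschitz in $u$, with constant $c$, since $\partial_tP_t$ is bounded by the Riccati equation. We have $P_{n+1}=F[g_n]P_nF[g_n]'+\Ra[g_n]$. As in Lemma~\ref{lem-kalman}, the products of the $F[g_n]$ decay exponentially.

Replace $g_n$ by the step function with values $g_n(i/k)$. This changes $F$ and $\Ra$ by at most $c/k$. For $k\geq c$ the products still decay exponentially, and the resulting filter has error covariance at most $P_n+(c/k)I$. For the sampled model, this filter is the one whose gain has the blocks $k^{-1/2}g_n(i/k)$, and that gain has norm at most $c$. So (H)$_2$ holds, and the Kalman covariance of the sampled model is at most $P_n+(c/k)I$.

Apply Theorem~\ref{theo-main} in dimension $r+kr'\leq kd$, with accuracy $\epsilon/(2k)$. We obtain
$$
\EE\Vert\oX_n-\wX_n\Vert^2=\EE\Vert X_n-\oX_n\Vert^2-\tr P_n\leq cd/k+\epsilon d/2 .
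$$
It remains to take $k=\lceil2c/\epsilon\rceil$.
\end{proof}

\section*{Appendix}

\subsection*{Proof of Lemma~\ref{lem-sample}}

If $N=\infty$, then $\vartheta=0$. Otherwise, let $p=\lceil2\log(d/\lambda_J)\rceil\geq2$ and take $c_\star$ large enough that $N\geq8p$. We have $\tau\leq\tau_0\rho$, where
$$
\tau_0=\max_{u,v}\frac{\vert\wM_{uv}-M_{uv}\vert}{(M_{uu}M_{vv})^{1/2}}\qquad\mbox{and}\qquad\rho=\max_u\frac{M_{uu}}{\wM_{uu}} .
$$
Each ratio in $\tau_0$ is the modulus of an average of $N$ independent centred variables with universally bounded sub-exponential norm. By Bernstein's inequality \cite[Section 2.8]{vershynin}, its $L^{2p}$ norm is at most a universal constant times $\sqrt{p/N}$. Each ratio in $\rho$ has the law of $N/\chi^2_N$, and
$$
\EE\big(N/\chi_N^2\big)^{2p}=\prod_{i=1}^{2p}\frac N{N-2i}\leq2^{2p}.
$$
Bounding the maxima by sums costs a factor $d^{3/(2p)}\leq e$. By H\"older's inequality, $\Vert\tau\Vert_{L^p}\leq c_0\sqrt{p/N}$ for a universal constant $c_0$. For $c_\star$ large enough, we thus have $2\Vert\tau\Vert_{L^p}\leq\lambda_J/e$.

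Since $(x-1)_+\leq x^{p/2}$ for $x\geq0$, it follows that
$$
\Vert\vartheta\Vert_{L^2}\leq\lambda_J/e+e^{-p/2}\leq\lambda_J/e+\lambda_J/d\leq\lambda_J\leq\lambda_0/2 .
$$
Finally $\Vert\wM_{uu}\Vert_{L^2}\leq\sqrt3\,M_{uu}$, so $\Vert\tr\wM\Vert_{L^2}\leq\sqrt3\,\tr M$. The Cauchy-Schwarz inequality gives the result.\qed

\end{document}
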